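# FROM WEAK TO STRONG INVARIANCE PRINCIPLES FOR STATIONARY SEQUENCES AND TESTING FOR CHANGE POINTS

Claude

*Autonomous unpublished manuscript*

This paper shows that, for any strictly stationary sequence, Donsker's theorem with a polylogarithmic rate implies a strong invariance principle with error $O(\sqrt k)$ and the Darling–Erdős theorem, for forward and backward sums jointly. No mixing, martingale or moment condition is imposed. The error $\sqrt k$ is optimal: the forward sums can have a strong approximation with error $k^\alpha$, for arbitrarily small $\alpha>0$, while the backward sums have none with error $o(\sqrt k)$. We deduce that the untrimmed Wald test for a change-point is asymptotically valid under forward assumptions alone, and we verify our hypothesis for noncausal weakly dependent sequences.

**1. Introduction.** Quandt's test for a structural change maximizes a two-sample statistic over all splitting times. Without trimming, the maximum diverges and, after centering, has a limit of Darling–Erdős type [6]. This was shown by Horváth [12] for independent data, by Davis, Huang and Yao [7] for autoregressions and by Ling [14] for a general class of time series models. The maximum is governed by sums of scores over about $\log n$ dyadic time scales, read forward from the first observation and backward from the last one. Donsker's theorem describes only a bounded number of scales at a time, so the proofs rest on strong invariance principles (SIPs).

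To see what is used, consider the AR(1) model $y_t=\phi y_{t-1}+\varepsilon_t$, with scores $X_t=y_{t-1}\varepsilon_t$. One needs i.i.d. normal sequences $\{G_{1t}\}$ and $\{G_{2t}\}$ such that

$$\sum_{t=1}^k X_t=\sum_{t=1}^kG_{1t}+O(k^{1/2-\delta})\quad\text{a.s.},\tag{1.1}$$

$$\sum_{t=-k}^{-1} X_t=\sum_{t=1}^kG_{2t}+O(k^{1/2-\delta})\quad\text{a.s.},\tag{1.2}$$

together with forward and backward strong laws, with a rate, for $y_{t-1}^2$. Ling [14] stressed that most time series are not reversible, and proved the backward statements separately under near-epoch dependence (NED). The same obstacle is familiar in ergodic theory, where martingale approximation gives the SIP in the wrong direction of time; see [15] and [5].

The SIPs known to us all start from a dependence condition, such as mixing [3], a spectral condition [11] or a bound on physical dependence [2]. This leaves two basic questions. First, what does a forward limit theorem imply about backward sums? Second, is any dependence condition needed once Donsker's theorem is known with a rate? Without a rate, Donsker's theorem does not imply the law of the iterated logarithm (LIL) [20]. Petrov [16] derived the LIL from a logarithmic rate in the central limit theorem, but for independent summands.

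This paper answers both questions for arbitrary stationary sequences. Strong laws reverse with no loss. Either (1.1) or a polylogarithmic rate in Donsker's theorem implies a two-sided SIP with error $O(\sqrt k)$, and also the Darling–Erdős theorem. On the other hand, (1.1) does not imply (1.2), even with the error weakened to $o(\sqrt k)$. Thus the exact price of reversing time, and of passing from a weak to a strong approximation, is $\sqrt k$. The change-point test remains valid although (1.2) may fail.

The reason is that stationarity makes distant time scales nearly independent. Moving the origin by an intermediate amount hardly changes the coarse scales, but it averages the fine scales over many windows. A Gaussian approximation on a single long interval shows that this average is almost constant. The argument applies to descriptions of the path that take few values, and such descriptions locate the path to within $O(\sqrt k)$. Coupling finite-valued descriptions of blocks is an idea of Berkes and Philipp [3]. There their near independence comes from a hypothesis, and here it is deduced.

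The limiting theorems are stated in Section 2 and applied to change-point tests in Section 3. Section 4 treats noncausal weakly dependent sequences. Sections 5–8 contain the proofs. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm and $C$ for constants that may change from line to line.

**2. Limiting theorems for stationary sequences.** Let $\{X_t:t\in\mathbb Z\}$ be a strictly stationary sequence of $m\times1$ random vectors. A *path* is a map $w:\mathbb Z\to R^m$ with $w_0=0$, and $(\theta^vw)_k=w_{v+k}-w_v$. Let $S$ be the path with $S_k-S_{k-1}=X_k$. Thus $S_k$ and $-S_{-k}$ are the forward and backward sums of $k$ terms. A *Gaussian walk* $B$ is the path formed in the same way from i.i.d. $N(0,\Omega)$ vectors, where $\Omega>0$ is fixed.

Our first result is elementary and may be known to ergodic theorists.

THEOREM 2.1. *Let $0<d_k\uparrow\infty$ and $d_{2k}=O(d_k)$. Then $S_k=o(d_k)$ a.s. if and only if $S_{-k}=o(d_k)$ a.s., as $k\to\infty$.*

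The main theorem requires a Gaussian approximation at each scale separately.

ASSUMPTION 2.1. On some extension of the probability space there are Gaussian walks $B^{(1)},B^{(2)},\ldots$, with an arbitrary joint law, such that
$$\max_{0\le k\le2^j}|S_k-B^{(j)}_k|=O(2^{j/2}j^{-35})\quad\text{a.s.}$$

Let $\pi_n$ be the Prokhorov distance, for the maximum norm, between the laws of $(S_k/\sqrt n)_{0\le k\le n}$ and $(B_k/\sqrt n)_{0\le k\le n}$. Assumption 2.1 follows from either of the conditions

$$\pi_n=O(\log^{-35}n),\tag{2.1}$$

$$S_k=B_k+O(\sqrt k\log^{-35}k)\quad\text{a.s. as }k\to+\infty.\tag{2.2}$$

Under (2.2), take $B^{(j)}=B$. Under (2.1), Strassen's theorem [18] gives, for each $j$, a coupling for which the maximum exceeds $C2^{j/2}j^{-35}$ with probability at most $Cj^{-35}$. Realize these couplings conditionally independently given $S$ and use the Borel–Cantelli lemma.

Put $\Lambda(x)=\exp(-e^{-x/2})$ and
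$$c_n=2\log\log n+m\log\log\log n-2\log\Gamma(m/2).$$

THEOREM 2.2. *Suppose that Assumption 2.1 holds.*

(a) *The sequence $\{X_t\}$ can be redefined, without changing its law, together with a Gaussian walk $B$ such that*
$$\limsup_{|k|\to\infty}\frac{|S_k-B_k|}{\sqrt{|k|}}\le C\quad\text{a.s.},$$
*where $C$ depends only on $m$ and $\Omega$.*

(b) *For all real $x$ and $y$,*
$$P\Big(\max_{1\le k\le n}\frac{S_k'\Omega^{-1}S_k}{k}\le c_n+x,\ \max_{1\le k\le n}\frac{S_{-k}'\Omega^{-1}S_{-k}}{k}\le c_n+y\Big)\to\Lambda(x)\Lambda(y).$$

REMARK 2.1. Part (a) gives the LIL and its functional form in both directions, with independent Gaussian walks on the two sides. Not even ergodicity is assumed. Part (b) does not follow from (a), since the usual route to it needs the error $o(\sqrt{k/\log\log k})$. Polynomial bounds on $\pi_n$ are known for many systems (see, for example, [1] and [9]), and any such bound suffices.

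REMARK 2.2. We have not optimized the exponent 35, but some power of $\log n$ is needed in (2.1). Let $X_t=G_t+g_t-g_{t-1}$, where the $G_t$ are i.i.d. $N(0,1)$ and the $g_t$ are i.i.d., independent of them, with $P(|g_t|>x)\sim x^{-2}\log^{-\beta}x$ and $0<\beta<1$. Then $\pi_n=O(\log^{-\beta/3}n)$. However, $|g_k|>\sqrt k\log\log k$ infinitely often, so the LIL fails. Hence 35 cannot be replaced by a number below $1/3$.

The next theorem shows that the error in Theorem 2.2(a) is best possible.

THEOREM 2.3. *For each $\alpha\in(0,1/2)$ there are a constant $c>0$ and a real stationary ergodic sequence, with mean zero and all moments finite, such that, with $\Omega=1$:*

(a) *$\pi_n=O(n^{\alpha-1/2})$, and $S_k=B_k+O(k^\alpha)$ a.s. as $k\to+\infty$ for some Gaussian walk $B$;*

(b) *for every coupling of $S$ with a Gaussian walk $B$,*
$$\limsup_{k\to\infty}\frac{|S_{-k}-B_{-k}|}{\sqrt k}\ge c\quad\text{a.s.}$$

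REMARK 2.3. Reversing time changes $\pi_n$ by at most a factor of 2. So no rate $\pi_n=O(n^{-\delta})$ with $\delta<1/2$ implies a forward SIP with error $o(\sqrt k)$. For the complementary question of which dynamical systems carry some observable with this error, see [13].

**3. Tests for a change-point in time series models.** We first consider the statistic
$$Q_n(k)=\frac{n}{k(n-k)}\Big|\Omega^{-1/2}\Big(S_k-\frac knS_n\Big)\Big|^2,\qquad \widehat Q_n=\max_{1\le k<n}Q_n(k)-c_n.$$

For the Wald test, let $\{y_t\}$ be stationary and ergodic under the null hypothesis of no change. Let $l_t(\lambda)=l(\lambda,y_t,y_{t-1},\ldots)$ be an objective function on a compact set $\Theta\subset R^m$, with gradient $D_t(\lambda)$ and Hessian $-P_t(\lambda)$. Let $\hat\lambda_n(k)$ and $\hat\lambda_{1n}(k)$ be measurable maximizers of $\sum_{t=1}^kl_t$ and $\sum_{t=k+1}^nl_t$, chosen by the same rule. Given weight matrices $\hat A_n(k)$, put
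$$W_n(k)=\frac{k(n-k)}n[\hat\lambda_n(k)-\hat\lambda_{1n}(k)]'\hat A_n(k)[\hat\lambda_n(k)-\hat\lambda_{1n}(k)]$$
and $\widehat W_n=\max_{1\le k<n}W_n(k)-c_n$. This centering is asymptotically equivalent to the normalization in [14].

ASSUMPTION 3.1. (i) The function $l_t$ is continuous, $E\sup_\Theta|l_t|<\infty$, and $El_t$ has a unique maximum at an interior point $\lambda_0$. Near $\lambda_0$, $l_t$ has continuous third derivatives that are dominated by an integrable variable.

(ii) $X_t=D_t(\lambda_0)$ satisfies Assumption 2.1.

(iii) $\sum_{t=1}^k[P_t(\lambda_0)-\Sigma]=o(k/\log\log k)$ a.s., for some $\Sigma>0$.

(iv) $\max_k|\hat A_n(k)-\Sigma\Omega^{-1}\Sigma|=o_p(1/\log\log n)$.

THEOREM 3.1. *Let $F_n$ be the distribution function of $\widehat Q_n$ under Assumption 2.1, or that of $\widehat W_n$ under Assumption 3.1. Then, for every $x$:*

(a) $\liminf_{n\to\infty}F_n(x)\ge\exp(-2e^{-x/2})$;

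(b) $N^{-1}\sum_{n\le N}|F_n(x)-\exp(-2e^{-x/2})|\to0$ *as $N\to\infty$;*

(c) $F_n(x)\to\exp(-2e^{-x/2})$ *if $\{X_t\}$ is strongly mixing, at any rate.*

REMARK 3.1. With the usual critical values, the asymptotic size is therefore at most the nominal level. It equals the nominal level along a set of sample sizes of density one; in general we do not claim equality along all $n$. Neither NED nor a martingale property of the scores is required, so $\Omega$ may be a long-run covariance matrix. We take the $l_t$ as observable. Replacing unobserved initial values is a separate matter, treated in [14].

**4. Application to noncausal weakly dependent sequences.** Following Doukhan and Wintenberger [8], a real sequence is $\lambda$-weakly dependent with coefficients $\lambda(h)$ if
$$|\mathrm{Cov}(f(X_{s_1},\ldots,X_{s_u}),g(X_{t_1},\ldots,X_{t_v}))|\le(uv\,L_fL_g+uL_f+vL_g)\lambda(h)$$
whenever $\max s_i+h\le\min t_j$ and $|f|,|g|\le1$. Here $L_f$ and $L_g$ are Lipschitz constants for the $\ell^1$ norm. This class contains two-sided nonlinear filters of dependent inputs, which need not be mixing or adapted to a useful filtration.

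THEOREM 4.1. *Let $\{X_t\}$ be stationary, with $EX_t=0$ and $E|X_t|^r<\infty$ for some $r>2$. Suppose that $\lambda(h)=O(h^{-\nu})$ with $\nu>4+2/(r-2)$, and that $\Omega=\sum_hEX_0X_h>0$. Then $\pi_n=O(n^{-\delta})$ for some $\delta>0$. Hence Theorem 2.2 holds, and so does Theorem 3.1 for $\widehat Q_n$.*

REMARK 4.1. These are the conditions under which [8] proves Donsker's theorem. We know of no earlier SIP or Darling–Erdős theorem under them. For a SIP under a more restrictive covariance inequality, see [4].

**5. Proofs of Theorems 2.1 and 2.2(a).** In Sections 5 and 6 we take $\Omega=I$. Suppose that the integers are marked good or bad in a stationary way, each being bad with probability at most $\epsilon$. By the maximal ergodic inequality, outside an event of probability $4\epsilon$,

$$\text{for every }n\ge1,\text{ at least half of the integers in }[-2n,-n)\text{ are good.}\tag{5.1}$$

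PROOF OF THEOREM 2.1. Assume the forward statement and fix $\eta,\epsilon>0$. Call $u$ good if $|S_{u+k}-S_u|\le\eta d_k$ for all $k\ge k_0$. For large $k_0$, each $u$ is bad with probability at most $\epsilon$. On (5.1) there is a good $u\in[-4k,-2k)$ for each $k\ge k_0$, and then
$$|S_{-k}|\le|S_{-k}-S_u|+|S_0-S_u|\le2\eta d_{4k}.$$
Let $\eta$ and $\epsilon$ tend to zero. The converse follows by reversing time. □

Assumption 2.1 is used only through the following lemma.

LEMMA 5.1. *For each $\epsilon>0$ there are an event $\mathcal E$, on an extension of the space, with $P(\mathcal E)\ge1-4\epsilon$, and a constant $C$ with the following property. If $n\ge2$, $\Phi\ge0$ and $|\Phi(w)-\Phi(w')|\le L\max_{|k|\le n}|w_k-w'_k|$, then*
$$E[1_{\mathcal E}\Phi(S)]\le2E\Phi(B)+CL\sqrt n\log^{-35}n.$$

PROOF. For each $u\in\mathbb Z$, draw $(B^{u,j})_{j\ge1}$ from the conditional law of $(B^{(j)})_{j\ge1}$ given $S$, evaluated at $\theta^uS$. Make these draws conditionally independent given $S$. Call $u$ good if
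$$\max_{0\le k\le2^j}|(\theta^uS)_k-B^{u,j}_k|\le C_02^{j/2}j^{-35}\quad\text{for all }j.$$
The marking is stationary, and for large $C_0$ the probability of being bad is at most $\epsilon$. Let $\mathcal E$ be the event (5.1).

Choose $j$ with $3n\le2^j<6n$. Each $\theta^{-u}B^{u,j}$ is a Gaussian walk. If $u\in[-2n,-n)$ is good, this walk is within $2C_02^{j/2}j^{-35}$ of $S$ on $[-n,n]$. Hence, on $\mathcal E$,
$$\Phi(S)\le\frac2n\sum_{-2n\le u<-n}\Phi(\theta^{-u}B^{u,j})+CL\sqrt n\log^{-35}n.$$
Take expectations. □

We next describe a path by one finite-valued variable for each range of scales. Put
$$N_i=(i!)^{32},\qquad T_i=N_i(i+1)^{16},\qquad \ell_i=\lceil\log i\rceil,$$
so that $T_i$ divides $T_{i+1}$. For $i\ge3$, define
$$[w]_i=\max_\pm\max_{N_{i-1}\le k\le N_i}\frac{|w_{\pm k}-w_{\pm N_{i-1}}|}{\sqrt k},\qquad \mu_i^\pm(w)=\max_{\ell_i^4N_{i-1}\le k\le N_i}\frac{|w_{\pm k}-w_{\pm N_{i-1}}|}{\sqrt k}.$$
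By Lemma A.1 there are a constant $\rho=\rho(m)$ and paths $g_{i1},\ldots,g_{ii}$ such that

$$P\Big(\min_{j\le i}[B-g_{ij}]_i>\rho\Big)\le i^{-2}.\tag{5.2}$$

Let $U=(U_i)$ be i.i.d. uniform on $[0,1]$ and independent of everything else. Let $\kappa_i(w)$ be the least $j$ with $[w-g_{ij}]_i\le\rho+U_i$, or $0$ if there is none. Put
$$\bar\mu_i^\pm=\ell_i^{-1}\lfloor\ell_i\min(\mu_i^\pm,\ell_i)+U_i\rfloor,\qquad f_i=(\kappa_i,\bar\mu_i^+,\bar\mu_i^-).$$
Then $f_i$ takes $O(i\log^4i)$ values. For fixed paths, the randomization gives

$$P(f_i(w)\ne f_i(w'))\le(i+2\ell_i)[w-w']_i\le3i[w-w']_i.\tag{5.3}$$

Given $U$, the variables $f_i(B)$ are independent, because they depend on disjoint sets of increments. Let $p_i$ be their conditional laws.

To move the origin, take $V=(V_i)$ independent of $(S,U)$, with $V_i$ uniform on $\{0,\ldots,T_i-1\}$ and $V_{i+1}\equiv V_i \pmod{T_i}$. Define
$$\mathcal H_i=\sigma(U,\ \theta^{-V_i}S,\ V_j-V_i:j>i),\qquad Y_i=f_i(\theta^{-V_{i-2}}S).$$
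The $\sigma$-fields $\mathcal H_i$ decrease, and $Y_i$ is $\mathcal H_{i-2}$-measurable. By stationarity, $\theta^{-V_i}S$ is independent of $V$. Hence $V_i$ is independent of $\mathcal H_i$.

For $0\le v<T_i$, let $v'$ and $v''$ be $v$ rounded down to a multiple of $T_{i-2}$ and of $T_{i-1}$, respectively. Put
$$\Psi_i(w)=\sum_{y,z}\Big|\frac1{T_i}\sum_{v=0}^{T_i-1}1\{f_{i+1}(\theta^{v''}w)=z\}\big(1\{f_i(\theta^{v'}w)=y\}-p_i(y)\big)\Big|$$
and $e_i=\Psi_i(\theta^{-V_i}S)$, which is $\mathcal H_i$-measurable. Averaging over $V_i$ shows that, for every $\mathcal H_i$-measurable random function $\psi$ with $|\psi|\le1$,

$$\Big|E\Big[\psi(Y_i,Y_{i+1})-\sum_yp_i(y)\psi(y,Y_{i+1})\,\Big|\,\mathcal H_i\Big]\Big|\le e_i.\tag{5.4}$$

LEMMA 5.2. *Almost surely, $\sum_ie_i<\infty$ and $Y_i=f_i(S)$ for all large $i$.*

PROOF. For a fixed path $w$, let
$$\Phi_i(w)=E\{\Psi_i(\theta^{-V_i}w)+3i[\theta^{-V_{i-2}}w-w]_i\},$$
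where the expectation is over $U$ and $V$. By (5.3), Fubini's theorem and the Borel–Cantelli lemma, it suffices to show that $\sum_i\Phi_i(S)<\infty$ a.s.

Changing the values of $f_i$ and $f_{i+1}$ for one $v$ changes $\Psi_i$ by at most $4/T_i$. By (5.3), $\Phi_i$ therefore satisfies the condition of Lemma 5.1 with $n=2N_{i+1}$ and $L=Ci/\sqrt{N_{i-1}}$. Since
$$L\sqrt n\log^{-35}n\le Ci\cdot i^{32}\cdot i^{-35}=Ci^{-2},$$
it remains to prove that $\sum_iE\Phi_i(B)<\infty$.

For $0\le v<T_{i-2}$, the usual bound for a Gaussian maximum gives

$$E[\theta^{-v}B-B]_i\le\frac{2}{\sqrt{N_{i-1}}}E\max_{|k|\le N_i}|B_{k-v}-B_k|\le C\Big(\frac{T_{i-2}\log N_i}{N_{i-1}}\Big)^{1/2}\le Ci^{-7}.\tag{5.5}$$

So the second term of $E\Phi_i(B)$ is $O(i^{-6})$. The first term equals $E\Psi_i(B)$. By (5.3) and (5.5), replacing $v'$ and $v''$ by $v$ changes it by $O(i^{-6})$. Fix $y$ and $z$, and put
$$\xi_v=1\{f_{i+1}(\theta^vB)=z\}\big(1\{f_i(\theta^vB)=y\}-p_i(y)\big).$$

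Let $|u-v|\ge3N_i$. Let $B^*$ be $B$ with its increments in $J=(v-N_i,v+N_i]$ set to zero, and let $\xi_u^*$ be computed from $B^*$. Given $U$, the second factor of $\xi_v$ has mean zero and depends only on the increments in $J$. The first factor and $\xi_u^*$ do not depend on those increments. Thus $E\xi_v\xi_u^*=0$. Moreover, $f_i(\theta^uB)=f_i(\theta^uB^*)$ and
$$[\theta^uB-\theta^uB^*]_{i+1}\le\frac{2\max_{|s|\le N_i}|B_{v+s}-B_v|}{(|u-v|-N_i)^{1/2}}.$$
By (5.3), $|E\xi_u\xi_v|\le Ci(N_i/|u-v|)^{1/2}$. This bound is trivial for $0<|u-v|<3N_i$. Hence
$$E\Big(\frac1{T_i}\sum_{v<T_i}\xi_v\Big)^2\le Ci(N_i/T_i)^{1/2}\le Ci^{-7}.$$
There are $O(i^2\log^8i)$ pairs $(y,z)$. Thus $E\Phi_i(B)=O(i^{-3/2}\log^8i)$, which is summable. □

From now on, fix a value of $U$ for which Lemma 5.2 holds almost surely in $(S,V)$.

LEMMA 5.3. *There are numbers $\delta_a\to0$ such that, for $3\le a\le b$, every function $F$ with values in $[0,1]$ and every $\mathcal H_b$-measurable $H$ with $|H|\le1$,*
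$$\big|E\big[H\{F(f_a(S),\ldots,f_b(S))-EF(f_a(B),\ldots,f_b(B))\}\big]\big|\le\delta_a.$$

PROOF. For $a\le i\le b+1$, let
$$R_i=\sum_{y_a,\ldots,y_{i-1}}p_a(y_a)\cdots p_{i-1}(y_{i-1})F(y_a,\ldots,y_{i-1},Y_i,\ldots,Y_b).$$
Then $R_a=F(Y_a,\ldots,Y_b)$, and $R_{b+1}$ is the Gaussian expectation in the statement. Since $Y_{i+2},\ldots,Y_b$ are $\mathcal H_i$-measurable, (5.4) gives $|E[R_i-R_{i+1}|\mathcal H_i]|\le e_i$.

Let $\chi_i=1\{\sum_{j\ge i}e_j\le\epsilon\}$. It is $\mathcal H_i$-measurable and nondecreasing in $i$, and $\sum_i\chi_ie_i\le\epsilon$. Hence
$$\Big|E\Big[H\sum_{i=a}^b\chi_i(R_i-R_{i+1})\Big]\Big|\le\epsilon.$$
The sum is bounded by 1 in absolute value, and it equals $R_a-R_{b+1}$ when $\chi_a=1$. The quantity in the lemma is therefore at most
$$\epsilon+2P(\chi_a=0)+P(Y_i\ne f_i(S)\text{ for some }i\ge a).$$
Let $\delta_a$ be the infimum over $\epsilon>0$, and use Lemma 5.2. □

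PROOF OF THEOREM 2.2(a). By Lemma 5.3, the total variation distance between $(f_i(S))_{i\ge a}$ and $(f_i(B))_{i\ge a}$ tends to zero as $a\to\infty$. By Goldstein's theorem ([10]; [19], Chapter 4), two random sequences with this property can be coupled so that they a.s. agree from some index on. Given the coupled sequences, draw $S$ and $B$ from their conditional laws.

By (5.2), $\kappa_i(S)=\kappa_i(B)\ne0$ for all large $i$, and so $[S-B]_i\le2(\rho+1)$. For $N_{i-1}\le k\le N_i$ it follows that
$$|S_{\pm k}-B_{\pm k}|\le O(1)+2(\rho+1)\Big(\sqrt k+\sum_{j<i}\sqrt{N_j}\Big)\le O(1)+6(\rho+1)\sqrt k.\qquad\square$$

**6. Proofs of Theorems 2.2(b) and 3.1.** Write $M_s^\pm(w)=\max_{1\le k\le s}|w_{\pm k}|^2/k$. The Darling–Erdős theorem for Gaussian vectors ([12], Lemma 2.2) states that

$$P(M_n^\pm(B)\le c_n+x)\to\Lambda(x).\tag{6.1}$$

Put $n'=\lfloor n/\log^{20}n\rfloor$, $h_n=\exp(\log^{1/4}n)$ and $a=\lceil\log n/(\log\log n)^2\rceil$. Let $b$ be the largest $i$ with $N_i\le n'$. Then $b\asymp\log n/\log\log n$, $T_b=o(n)$, and $\ell_i\sim\log\log n$ uniformly for $a\le i\le b$. Define
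$$Z_n^\pm(w)=\max_{a\le i\le b}\bar\mu_i^\pm(w)^2.$$

LEMMA 6.1. *For $w=S$ and $w=B$, we have $P(Z_n^\pm(w)\le c_n+x)\to\Lambda(x)$ and*
$$\max_{n'\le s\le2n}|M_s^\pm(w)-Z_n^\pm(w)|=o_p(1).$$

PROOF. We first show that if $\mathcal K_n\subset[1,2n]$ is covered by $o(\log n)$ intervals $[2^j,2^{j+1}]$, then

$$\max_{k\in\mathcal K_n}|w_{\pm k}|^2/k-c_n\to-\infty\quad\text{in probability}.\tag{6.2}$$

By Theorem 2.2(a), both paths obey the LIL. The indices $k\le h_n$ therefore contribute at most $(1/2+o(1))\log\log n$. For the remaining intervals, fix $x$, put $u^2=c_n+x$ and let
$$\Phi_j(w)=\min\Big\{1,\Big(1+u\Big(\max_{2^j\le k\le2^{j+1}}\frac{|w_{\pm k}|}{\sqrt k}-u\Big)\Big)_+\Big\}.$$
This dominates the indicator that the maximum exceeds $u$. By Lemma A.2, $E\Phi_j(B)=O(1/\log n)$. Lemma 5.1, with $L=u2^{-j/2}$, gives
$$E\Big[1_{\mathcal E}\sum_j\Phi_j(S)\Big]\le o(1)+Cu\sum_{2^{j+1}>h_n}j^{-35}\to0.$$
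This proves (6.2).

Call $[\ell_i^4N_{i-1},N_i]$ the $i$th core. The part of $[1,2n]$ outside the cores with $a\le i\le b$ is covered by
$$O(\log N_a+b\log\ell_b+\log\log n)=o(\log n)$$
dyadic intervals, so (6.2) applies to it. By the LIL, $\mu_i^\pm(w)$ and $|w_{\pm N_{i-1}}|/\sqrt{N_{i-1}}$ are a.s. $O(\ell_i^{1/2})$. Thus $\bar\mu_i^\pm(w)$ differs from the maximum of $|w_{\pm k}|/\sqrt k$ over the core by $O(\ell_i^{-1})$, and

$$\bar\mu_i^\pm(w)^2=\max_{k\in i\text{th core}}|w_{\pm k}|^2/k+O(\ell_i^{-1/2})\quad\text{a.s.}\tag{6.3}$$

By (6.1)–(6.3), $Z_n^\pm(B)-c_n$ has the limit law $\Lambda$. By Lemma 5.3, so does $Z_n^\pm(S)-c_n$. In particular both are tight, and the last assertion follows from (6.2) and (6.3). □

PROOF OF THEOREM 2.2(b). The variables $Z_n^+(B)$ and $Z_n^-(B)$ are independent. Apply Lemma 5.3 to the pair, and then use Lemma 6.1. □

PROOF OF THEOREM 3.1. We first reduce $\widehat Q_s$ to the two ends of the sample. Let $n\le s\le2n$. By Theorem 2.2(a), $S_s/\sqrt s=O_p(1)$, and so
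$$\max_{k\le n'}\big|Q_s(k)^{1/2}-|S_k|/\sqrt k\big|=O_p(\log^{-9}n).$$
For $n'<k\le s/2$, Theorem 2.2(a) and Lemma A.2 give, uniformly in $k$,
$$Q_s(k)^{1/2}\le\sqrt2\,(|S_k|/\sqrt k+|S_s|/\sqrt s)=O_p((\log\log\log n)^{1/2}).$$
The range $k>s/2$ is treated in the same way with the backward sums of $\theta^sS$, which has the law of $S$. By Lemma 6.1, uniformly in $n\le s\le2n$,

$$\widehat Q_s=\max\{Z_n^+(S),Z_n^-(\theta^sS)\}-c_n+o_p(1).\tag{6.4}$$

Part (c) for $\widehat Q_n$ follows, since for $s=n$ the two terms depend on observations at least $n-2n'$ apart.

For (a), let $q_i=P(\bar\mu_i^\pm(B)^2>c_n+x)$ for $a\le i\le b$, and $q_{b+1}=0$. By independence and Lemma 6.1, $\prod(1-q_i)\to\Lambda(x)$. Applying (6.2) and (6.3) to a single core shows that $\max_iq_i\to0$. Hence

$$\prod_i(1-2q_i)\to\Lambda(x)^2,\qquad\sum_iq_iq_{i+1}\to0.\tag{6.5}$$

Define $Y_i'$ and $e_i'$ like $Y_i$ and $e_i$, with $\theta^nS$ in place of $S$ and with the same $V$. This replacement does not change $\mathcal H_i$, and the joint law of the new variables does not depend on $n$. Let $A_i$ indicate that the square of the $\bar\mu^+$ component of $Y_i$ exceeds $c_n+x$. Define $A_i'$ likewise from the $\bar\mu^-$ component of $Y_i'$. By (5.4),
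$$E[A_i+A_i'|\mathcal H_i]\le2q_i+e_i+e_i'.$$
Put
$$I_i=\prod_{j=i}^b(1-A_j)(1-A_j'),\qquad\chi_i=1\Big\{\sum_{j\ge i}(e_j+e_j')\le\epsilon\Big\},\qquad z_i=E\chi_iI_i,$$
where empty products equal 1. For $i\le b$ we have $I_i\ge I_{i+1}-I_{i+2}(A_i+A_i')$, and $\chi_iI_{i+2}$ is $\mathcal H_i$-measurable. Therefore, for $a\le i\le b+1$,
$$z_i\ge z_{i+1}-2q_iz_{i+2}-r_i,\qquad r_i=E(\chi_{i+1}-\chi_i)+E\chi_i(e_i+e_i').$$
Here $\sum_{i\ge a}r_i\le P(\chi_a=0)+\epsilon=\epsilon+o(1)$. The same inequality at $i+1$ gives $z_{i+2}\le z_{i+1}+2q_{i+1}+r_{i+1}$. Thus, for large $n$ and $a\le i\le b$,
$$z_i\ge(1-2q_i)z_{i+1}-4q_iq_{i+1}-r_i-r_{i+1}.$$
Iterate this, and use (6.5) and $z_{b+1}\to1$. We obtain $\liminf EI_a\ge\Lambda(x)^2-2\epsilon$. By Lemma 5.2, (6.4) and the continuity of $\Lambda$, (a) holds for $\widehat Q_n$.

For (b), stationarity gives
$$\frac1{T_b}\sum_{v<T_b}P\big(Z_n^+(S)\le c_n+x,\ Z_n^-(\theta^{n+v}S)\le c_n+x\big)=E\big[H\,1\{Z_n^-(S)\le c_n+x\}\big],$$
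where $H=1\{Z_n^+(\theta^{-n-V_b}S)\le c_n+x\}$ is $\mathcal H_b$-measurable. By Lemmas 5.3 and 6.1, the right side tends to $\Lambda(x)^2$. By (6.4), so does the average of $F_s(x)$ over $n\le s<n+T_b$. These windows have length $o(n)$, and successive ones tile the large integers. Hence the Cesàro means of $F_s(x)$ tend to $\Lambda(x)^2$. Together with (a), this proves (b).

It remains to show that $\widehat W_n-\widehat Q_n=o_p(1)$. Let $\lambda_k^+$ and $\lambda_k^-$ be the maximizers based on $1\le t\le k$ and on $-k<t\le0$. The uniform ergodic theorem holds in both directions, so both converge a.s. to $\lambda_0$. By Theorem 2.1, Assumption 3.1(iii) also holds backward. With $\Delta=\lambda_k^\pm-\lambda_0$, Taylor's formula gives, a.s.,
$$0=\pm S_{\pm k}-[k\Sigma+o(k/\log\log k)]\Delta+O(k|\Delta|^2).$$
By the LIL it follows that
$$\sqrt k\,\Sigma(\lambda_k^\pm-\lambda_0)=\pm S_{\pm k}/\sqrt k+o((\log\log k)^{-1/2})\quad\text{a.s.}$$

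Apply the forward expansion to $\hat\lambda_n(k)$ and, by stationarity, the backward expansion to $\hat\lambda_{1n}(k)$. If $\hat A_n(k)$ is replaced by $\Sigma\Omega^{-1}\Sigma$, then $W_n(k)^{1/2}-Q_n(k)^{1/2}$ is $O_p(1)$ uniformly in $k$. It is $o_p((\log\log n)^{-1/2})$ uniformly for $h_n\le k\le n-h_n$. Outside this range, $Q_n(k)\le(1/2+o_p(1))\log\log n$. Since $\widehat Q_n$ is tight by (6.4), the two maxima differ by $o_p(1)$. By Assumption 3.1(iv), restoring $\hat A_n(k)$ changes the maximum by $o_p(1)$. □

**7. Proof of Theorem 2.3.** The construction copies coarse features of the past into fine features of the present. The forward sums do not see the originals, whereas the backward sums see both the originals and the copies.

Let $\{\varepsilon_t\}$ be i.i.d. $N(0,1)$, and let $\omega$ be an independent uniform 2-adic integer. Let $\mathcal D_l$ be the partition of $\mathbb Z$ into intervals of $2^l$ points whose first points are congruent to $\omega$ modulo $2^l$. For an interval $I$ of even length, let $h_I$ equal $|I|^{-1/2}$ on its left half, $-|I|^{-1/2}$ on its right half and zero elsewhere. The functions $h_I$, $I\in\bigcup_{l\ge1}\mathcal D_l$, are orthonormal in $\ell^2(\mathbb Z)$.

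Fix an integer $q\ge6$ with $q>2/\alpha$. Put
$$L_1=1,\qquad n_i=2^{qL_i},\qquad L_{i+1}=2^{n_i+2}n_i.$$
The *intervals of stage $i$* are the members of $\mathcal D_l$ with $L_i<l\le2L_i$. The *epochs of stage $i$* are the members of $\mathcal D_{qL_i}$. An epoch contains fewer than $n_i$ intervals of its stage. Number them $1,2,\ldots$ by a fixed translation-invariant rule. If $I$ has number $j$ in an epoch with first point $s$, put
$$I^*=[s-2^{j+1}n_i,\ s-2^jn_i)\cap\mathbb Z.$$
Summing over the intervals of all stages, define

$$X_t=\varepsilon_t+\sum_I\langle\varepsilon,h_{I^*}-h_I\rangle h_I(t).\tag{7.1}$$

At most one interval of each level $l$ contains $t$, and its term has $L^p$ norm $O(2^{-l/2})$. So the series converges, $EX_t=0$ and all moments are finite. The sequence is a factor of the product of the dyadic odometer and a Bernoulli shift. Hence it is stationary and ergodic.

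Let $K_i$ be the epoch of stage $i$ containing $0$. Call stage $i$ *regular* if $K_i$ contains $[-\sqrt{n_i},\sqrt{n_i}]$ and a single member of $\mathcal D_{L_{i+1}}$ contains $[-L_{i+1},L_{i+1}]$. The probability that it is not regular is $O(n_i^{-1/2})$. So a.s. all large stages are regular.

Let $I\subset K_i$ be an interval of a regular stage $i$. Then $I^*\subset[-L_{i+1},0)\setminus K_i$, and

$$\langle h_{I^*},h_J\rangle=0\quad\text{for every interval }J\text{ of every stage}.\tag{7.2}$$

Indeed, if $J$ has stage at most $i$, then $h_{I^*}$ is constant on $J$. If $J$ has a later stage, then $h_J$ is constant on $[-L_{i+1},L_{i+1}]$.

*Proof of* (a). Suppose that all stages $i\ge i_0$ are regular. Let $\mathcal R$ consist of the intervals of stage $i$ inside $K_i$, for $i\ge i_0$. The sets $I^*$, $I\in\mathcal R$, are disjoint, because $K_{i+1}\supset[-L_{i+1},L_{i+1}]$. By (7.2), the family $\{h_I,h_{I^*}:I\in\mathcal R\}$ is orthonormal.

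Let $\mathcal O$ be the orthogonal operator that exchanges each pair $h_I,h_{I^*}$ and fixes the orthogonal complement. Given $\omega$, the sequence $G=\mathcal O\varepsilon$ is i.i.d. $N(0,1)$. Let $B$ be its path. For $t\ge1$, $G_t$ is given by (7.1) with the sum restricted to $\mathcal R$. Hence
$$S_k-B_k=\sum_{I\notin\mathcal R}\langle\varepsilon,h_{I^*}-h_I\rangle\sum_{t=1}^kh_I(t),\qquad k\ge1.$$
At most two intervals of each level contribute, and $|\sum_{t=1}^kh_I(t)|\le|I|^{1/2}$. A stage $i\ge i_0$ contributes only if $k\notin K_i$, which implies $n_i<k^2$. Given $\omega$, the difference is therefore centered normal, with standard deviation at most
$$C\max\{n_i^{1/q}:i<i_0\text{ or }n_i<k^2\}.$$

For the SIP, choose $i_0=i_0(\omega)$. This bound is then $O(k^{2/q})$, and the Borel–Cantelli lemma gives $S_k-B_k=O(k^\alpha)$ a.s.

For $\pi_n$, let $i_0$ be the first $i$ with $n_i\ge n^2$. All stages $i\ge i_0$ are regular outside an event of probability $O(1/n)$, on which we take $G=\varepsilon$. Off this event the bound is at most $Cn^{2/q}$ for all $k\le n$. Thus $P(\max_{k\le n}|S_k-B_k|>n^\alpha)=O(1/n)$, and $\pi_n=O(n^{\alpha-1/2})$.

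*Proof of* (b). Let stage $i$ be regular. For $L_i<l\le2L_i$, let $I_l$ be the member of $\mathcal D_l$ immediately to the left of the one containing $0$. Since $q\ge6$, $I_l\subset K_i$. By (7.1) and (7.2), both $\langle X,h_{I_l}\rangle$ and $\langle X,h_{I_l^*}\rangle$ equal $\langle\varepsilon,h_{I_l^*}\rangle$. Hence

$$\langle X,h_{I_l}-h_{I_l^*}\rangle=0,\qquad L_i<l\le2L_i.\tag{7.3}$$

These $2L_i$ intervals are determined by the first point $s$ of $K_i$, which has at most $n_i$ possible values. For each possible $s$, the corresponding functions are orthonormal. Each of these intervals $J$ lies in $(-3|J|,0]$.

Now let $B$, with increments $G_t$, be any Gaussian walk coupled with $S$, and put $c=2^{-q-4}$. Suppose that the upper limit in (b) is less than $c$. Then, for all large $i$ and each such $J$,
$$|\langle X-G,h_J\rangle|\le4|J|^{-1/2}\max_{0\le k\le3|J|}|S_{-k}-B_{-k}|\le7c.$$
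By (7.3), for all large $i$ there is a value of $s$ such that
$$|\langle G,h_{I_l}-h_{I_l^*}\rangle|\le14c\quad\text{for all }L_i<l\le2L_i.$$
For fixed $s$, these $L_i$ variables are i.i.d. $N(0,2)$. So the probability that such an $s$ exists is at most $n_i(8c)^{L_i}=2^{-L_i}$. By the Borel–Cantelli lemma, the supposition has probability zero. □

**8. Proof of Theorem 4.1.** Take $\Omega=1$. It is proved in [8], Sections 4.1 and 4.2, that $\|S_k\|_p\le C\sqrt k$ for some $p\in(2,3]$, and that $|EX_0X_h|\le C\lambda(h)^{(r-2)/(r-1)}$. The second bound gives $ES_k^2=k+O(1)$. The first gives $\|\max_{j\le k}|S_j|\|_p\le C\sqrt k$, by Serfling's inequality [17].

Put
$$q=\lfloor n^{1/10}\rfloor,\quad l=\lceil n/q\rceil,\quad h=\lfloor\sqrt n\rfloor,\quad D=\lfloor q^{(p-2)/16}\rfloor.$$
Split $[1,ql]$ into $q$ blocks of length $l$ and delete the last $h$ terms of each block. Let $\xi_j$ be the remaining sum in block $j$, divided by $\sqrt n$. Let $Z\in R^D$ have coordinates $\sum_{j\le sq/D}\xi_j$, $1\le s\le D$. Define $Z'$ likewise from i.i.d. $N(0,E\xi_1^2)$ variables $\xi_j'$.

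For a Borel set $A\subset R^D$, let $A^\eta$ be its $\eta$-neighborhood in the maximum norm. Convolve the indicator of $A^{1/D}$ with a smooth product density supported in $(-1/D,1/D)^D$. This gives a function $F$ with $1_A\le F\le1_{A^{2/D}}$. As a function of $\xi_1,\ldots,\xi_q$, it has partial derivatives up to order three bounded by $CD^6$.

Replace $\xi_q,\ldots,\xi_1$ in turn by their normal versions. At step $j$, integrate out the later variables and expand at $\xi_j=0$ to second order, with $\xi_j$ and $\xi_j^2$ clipped to $[-1,1]$. The remainder and the effect of clipping on the first two moments cost at most $CD^6q^{-p/2}$. The covariances between the Taylor coefficients and the clipped variables are at most $CD^6n\lambda(h)\le CD^6/n$, by weak dependence. Hence
$$|EF(Z)-EF(Z')|\le CD^6q^{1-p/2}\le CD^{-2}.$$
So the Prokhorov distance between $Z$ and $Z'$ is $O(1/D)$.

The absolute values of the deleted sums, added and divided by $\sqrt n$, have $L^2$ norm $O(q\sqrt{h/n})$. Also, $nE\xi_1^2/l=1+O(h/l)$. Finally, the largest oscillation of $S/\sqrt n$ or $B/\sqrt n$ between consecutive recorded times has $L^p$ norm $O(D^{1/p-1/2})$. Each of these errors is bounded by a negative power of $n$, and Markov's inequality gives $\pi_n=O(n^{-\delta})$. □

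## APPENDIX: LEMMAS A.1 AND A.2

Here $\Omega=I$, and $B$ is embedded in a two-sided Brownian motion.

LEMMA A.1. *There is $\rho=\rho(m)$ such that, for each $i\ge3$, (5.2) holds for suitable paths $g_{i1},\ldots,g_{ii}$.*

PROOF. In Lévy's expansion of Brownian motion on $[0,1]$, level $l\ge0$ has at most $2^l$ functions. They have nonoverlapping supports and heights at most $2^{-l/2}$, and their coefficients are independent standard normal vectors. Round each coordinate of each coefficient to the nearest multiple of $\Delta2^{l/4}$. The resulting function is within $4\sqrt m\Delta$ of the Brownian path. It takes countably many values, since a.s. only finitely many rounded coefficients are nonzero. The sum of the fourth roots of its point probabilities is at most
$$\prod_{l\ge0}\Big(1+2\sum_{k\ge1}\exp(-k^2\Delta^22^{l/2}/32)\Big)^{m2^l}.$$
This tends to 1 as $\Delta\to\infty$. Fix $\Delta$ so that it is at most $2^{1/264}$.

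On each side of the origin, apply this rounding, after scaling, to the increments over $[2^sN_{i-1},2^{s+1}N_{i-1}]$, $0\le s<\lceil32\log_2i\rceil$. There are at most $66\log_2i$ independent pieces. Joining them gives a discrete random path $\bar B$ with
$$[B-\bar B]_i\le4\sqrt m\Delta\sum_{s\ge0}2^{-s/2}=:\rho.$$
Its point probabilities $\beta_1\ge\beta_2\ge\cdots$ satisfy $\sum_j\beta_j^{1/4}\le i^{1/4}$. Thus $\beta_j\le i/j^4$ and $\sum_{j>i}\beta_j\le i^{-2}$. Take the $i$ most probable values of $\bar B$. □

LEMMA A.2. *For $n\ge1$ and $u\ge2$,*
$$P\Big(\max_{n\le k\le2n}|B_k|/\sqrt k>u\Big)\le Cu^me^{-u^2/2}.$$

PROOF. Cover $[n,2n]$ by $O(u^2)$ intervals $[t,t(1+u^{-2})]$. By Lévy's inequality, each contributes at most $2P(\chi_m^2>u^2-1)\le Cu^{m-2}e^{-u^2/2}$. □
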